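\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\G}{{\mathcal{G}}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Unit Acquisition in Random Graphs]{The Unit Acquisition Number of Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Put one unit of weight on every vertex of a graph $G$, and allow a vertex to pass a unit to any neighbour that is at least as heavy. The unit acquisition number $a_u(G)$ is the least number of vertices on which the weight can be gathered in this way. Georgiou, Kundu and Pra\l{}at proved that, asymptotically almost surely, the first connected graph of the Erd\H{o}s-R\'enyi process has unit acquisition number 1. We give a short, self-contained proof of their theorem. It consists of one greedy embedding of a tree, one union bound, and an explicit protocol.
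\end{abstract}

\maketitle

\section{Introduction}

Acquisition problems ask whether resources spread over a network can be brought to a single place if they may never be passed to a node that holds less. The network is a graph $G$, and at the start every vertex has weight 1. Weight may travel along an edge from $u$ to $v$ whenever $v$ is currently at least as heavy as $u$. Such a transfer is a \textbf{total}, \textbf{unit} or \textbf{fractional acquisition move} according to whether it carries the whole weight of $u$, exactly one unit, or an arbitrary positive amount. An \textbf{acquisition protocol} is a sequence of moves that cannot be extended. The least number of vertices of positive weight that a protocol can leave is the \textbf{total}, \textbf{unit} or \textbf{fractional acquisition number} of $G$, written $a_t(G)$, $a_u(G)$ or $a_f(G)$. A total move can be split into unit moves, and unit moves are fractional moves, so
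\begin{equation}\label{eq:order}
1 \le a_f(G) \le a_u(G) \le a_t(G).
\end{equation}

\medskip

\noindent\textbf{Example:} In Figure~\ref{fig:example}, vertex $x$ has already reached weight 3, and we would like it to acquire the unit on $u$. First move the unit on $z$ to $y$. The weights along $uvyx$ are now $1,1,2,3$, and the three unit moves $u \to v$, $v \to y$, $y \to x$ are legal in this order. In our proof, the vertices that are hardest to reach are treated in exactly this way.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=1.5pt}]
\foreach \pos/\wtu/\wty/\wtx/\wtz in {0/1/1/3/1, 5/1/2/3/0, 10/0/2/4/0}{
\begin{scope}[shift={(\pos,0)}]
\draw (0,0) -- (3,0);
\draw (2,0) -- (2,0.9);
\node[vx,label=below:{$u$}] at (0,0) {\wtu};
\node[vx,label=below:{$v$}] at (1,0) {1};
\node[vx,label=below:{$y$}] at (2,0) {\wty};
\node[vx,label=below:{$x$}] at (3,0) {\wtx};
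\node[vx,label=left:{$z$}] at (2,0.9) {\wtz};
\end{scope}}
\node at (4,0.3) {$\Rightarrow$};
\node at (9,0.3) {$\Rightarrow$};
\end{tikzpicture}
\caption{Spending $z$ allows the unit on $u$ to reach $x$.}\label{fig:example}
\end{figure}

The study of acquisition began with Lampert and Slater~\cite{LS}; see~\cite{LPWWW} for the total variant and~\cite{JRWW} for the unit variant. Wenger~\cite{Wen} showed that $a_f(G)=1$ for every connected graph $G$ that is neither a path nor a cycle.

\medskip

We work with two random models on the vertex set $[n]=\{1,\ldots,n\}$. In the \textbf{binomial random graph} $\G(n,p)$, the pairs of vertices become edges independently, each with probability $p$. In the \textbf{Erd\H{o}s-R\'enyi random graph process}, the $\binom n2$ pairs are listed in a uniformly random order, and $\G(n,m)$ is the graph formed by the first $m$ of them. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if it has probability $1-o(1)$ as $n\to\infty$.

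Weight cannot leave a component, so none of the three parameters equals 1 before the graph is connected, which happens near $p=\ln n/n$. For total acquisition one has to wait longer: Bal, Bennett, Dudek and Pra\l{}at~\cite{BBDP} located the sharp threshold for $a_t(\G(n,p))=1$ at $p=\log_2 n/n$. Georgiou, Kundu and Pra\l{}at~\cite{GKP} proved that for unit acquisition there is no delay at all. Our purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{GKP}]\label{thm:main}
Let $M=\min\{m : \G(n,m) \text{ is connected}\}$. Then a.a.s.
$$
a_f(\G(n,M)) = a_u(\G(n,M)) = 1.
$$
\end{theorem}

The threshold in the binomial model follows by the coupling recalled in Subsection~\ref{sub:notation}.

\begin{corollary}[\cite{GKP}]\label{cor:main}
If $np-\ln n\to-\infty$, then a.a.s.\ $a_u(\G(n,p))\ge a_f(\G(n,p))\ge 2$. If $np-\ln n\to\infty$, then a.a.s.\ $a_u(\G(n,p))=a_f(\G(n,p))=1$.
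\end{corollary}

The only earlier proof that we know of is the one in~\cite{GKP}. It constructs a suitable spanning tree of $\G(n,M)$. A breadth first search covers about $0.94n$ vertices, and the others are sorted into three classes by degree. They are then attached through a sequence of partial exposures and an application of Hall's theorem, with a separate argument for isolated vertices. The constant $0.94$ has to be tuned between two competing constraints.

Two changes make the degree classes, the matching, the separate argument and the tuning unnecessary. First, we build a tree very early, while the average degree is still $o(\ln n)$. Almost all of the randomness is then still available, and a single union bound shows that the vertices not adjacent to a specified set of leaves are far from one another. Second, we use a leaf twice: it first forwards the weight of its neighbours, and only afterwards may be spent as the vertex $z$ of the example. Thus no vertex has to be reserved for that role.

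Several ingredients are borrowed. The idea of giving the inner vertices of a shallow tree private ``whiskers'', whose weight is used to make the levels increase towards the root, comes from~\cite{GKP}. So does the manoeuvre in the example, which is performed there at ``lucky whiskers''. Observation~\ref{obs:path} is the principle behind the ascending trees of Johnson, Raleigh, Wenger and West~\cite{JRWW}. Greedy embeddings with rare failures appear in both~\cite{BBDP} and~\cite{GKP}. Finally, exposing edges in rounds and showing that vertices of small degree are far apart are standard devices, familiar from work on Hamilton cycles; see~\cite{Kri}. The only results that we use without proof are Chernoff's bound and the threshold for connectivity.

\medskip

Section~\ref{sec:prep} states these two tools and carries out the union bound. In Section~\ref{sec:proof} we build the tree and describe the protocol.

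\section{Notation and Preliminaries}\label{sec:prep}

\subsection{Notation and Coupling}\label{sub:notation}

Throughout, $n$ is assumed to be large. The \textbf{depth} of a vertex in a rooted tree is its distance from the root, and the \textbf{height} of the tree is the largest depth.

We place all of our random graphs on one probability space. Give the pairs of vertices independent \textbf{labels}, each uniform on $[0,1]$. Listing the pairs by increasing label produces the random graph process, and the pairs with label at most $p$ form $\G(n,p)$. Thus $\G(n,p)$ contains $\G(n,M)$ if it is connected, and is contained in $\G(n,M)$ otherwise.

By the theorem of Erd\H{o}s and R\'enyi~\cite{ER} (see also~\cite{JLR}), $\G(n,p)$ is a.a.s.\ disconnected if $np-\ln n\to-\infty$, and a.a.s.\ connected if $np-\ln n\to\infty$. Since legal moves remain legal when edges are added, Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main}.

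We look at the process at three moments. Put
$$
d=\left\lceil \frac{2\ln n}{\ln\ln n}\right\rceil, \qquad
p_0=\frac{60d}{n}, \qquad
p_1=\frac{0.9\ln n}{n}, \qquad
p_2=\frac{2\ln n}{n},
$$
and let $G_i=\G(n,p_i)$ for $i=0,1,2$. Then $p_0=o(p_1)$, and a.a.s.
\begin{equation}\label{eq:sandwich}
G_0\subseteq G_1\subseteq \G(n,M)\subseteq G_2.
\end{equation}

\subsection{Chernoff's Bound}

One lower tail estimate is enough for us; see~\cite[Theorem~2.1]{JLR}.

\begin{lemma}\label{lem:chernoff}
A binomial random variable $X$ with mean $\mu$ satisfies $\Pr(X\le\mu/2)\le e^{-\mu/8}$.
\end{lemma}

\subsection{A Typical Property}

The next lemma says that if a large set is chosen by looking only at $G_0$, then the vertices that it fails to dominate in $G_1$ are far apart, even in $G_2$.

\begin{lemma}\label{lem:far}
Let $L\subseteq[n]$ be a set determined by $G_0$, and suppose that a.a.s.\ $|L|\ge0.6n$. Then a.a.s.\ any two distinct vertices that have no $G_1$-neighbour in $L$ are at distance at least $7$ in $G_2$.
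\end{lemma}

\begin{proof}
Fix a path $P$ in the complete graph on $[n]$ with $k$ edges, where $1\le k\le6$. It lies in $G_2$ with probability $p_2^k$. Condition on $G_0$ and on the labels of the edges of $P$. This determines both $L$ and whether $P\subseteq G_2$. The other labels remain independent, and each of them is either at most $p_0$ or uniform on $(p_0,1]$. In both cases it is at most $p_1$ with probability at least $p_1-p_0$.

If $|L|\ge0.6n$, then at least $2(0.6n-7)$ pairs join an end of $P$ to $L\setminus V(P)$. The conditional probability that none of them is an edge of $G_1$ is at most
$$
\exp\big(-2(0.6n-7)(p_1-p_0)\big)=n^{-1.08+o(1)}.
$$
Summing over all choices of $P$, we see that the conclusion fails with probability at most
$$
\Pr(|L|<0.6n)+\sum_{k=1}^{6}n^{k+1}p_2^k\cdot n^{-1.08+o(1)} = o(1)+n^{-0.08+o(1)}=o(1),
$$
as required.
\end{proof}

\section{The proof of the theorem}\label{sec:proof}

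\subsection{Big Picture}

In $G_0$ we find a shallow tree of ``hubs''. Each hub has $d$ private whiskers, and a further set $L$ of at least $0.6n$ vertices is adjacent to the hubs (Subsection~\ref{sub:tree}). A vertex with a neighbour in $L$ will send its unit through that neighbour. By Lemma~\ref{lem:far}, the remaining vertices are so far apart that each can be given its own copy of the path $uvyz$ from Figure~\ref{fig:example} (Subsection~\ref{sub:poor}). All the weight can then be moved to the root (Subsection~\ref{sub:protocol}).

\subsection{Building a Tree in $G_0$}\label{sub:tree}

\begin{claim}\label{claim:tree}
There are disjoint sets $H,W,L\subseteq[n]$, determined by $G_0$, that a.a.s.\ have the following properties in $G_0$.
\begin{enumerate}
\item $H$ is the vertex set of a rooted tree $T$ of height at most $d-3$. Its elements are called \textbf{hubs}.
\item $W$ is a disjoint union of sets $W(x)$, $x\in H$, where $W(x)$ consists of $d$ neighbours of $x$, called the \textbf{whiskers} of $x$.
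\item $|L|\ge0.6n$, and every vertex of $L$ is adjacent to a hub.
\end{enumerate}
\end{claim}

\begin{proof}
Let $s=\lfloor n/(6d)\rfloor$. Let $F$ be the rooted tree with nodes $0,1,\ldots,4ds$ in which each node $j<s$ has the $4d$ children $4dj+1,\ldots,4dj+4d$. It has at most $n$ nodes, of which $4ds+1-s=(2/3+o(1))n$ are leaves. Every level of $F$ except possibly the last is full, so its height is at most
$$
1+\frac{\ln n}{\ln(4d)}=\Big(\frac12+o(1)\Big)d\le d-3.
$$

We embed most of $F$ greedily. Place node $0$ at vertex $1$, and mark this vertex as used. Then consider $j=0,1,\ldots,s-1$ in turn, skipping the nodes that have not been placed. If node $j$ is placed at $x$, expose the edges of $G_0$ between $x$ and the unused vertices. If there are fewer than $5d$ of them, then $j$ \textbf{fails} and we move on. Otherwise $x$ becomes a hub, and its $5d$ smallest unused neighbours are marked as used. The first $d$ of these form $W(x)$, and the children of $j$ are placed, in order, at the other $4d$.

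Let $L$ be the set of vertices at which leaves of $F$ are placed. The parent of a placed node always sits at a hub, so the claim follows once we show that a.a.s.\ $|L|\ge 0.6n$.

Before each step, at most $1+5d(s-1)\le5n/6$ vertices are used, and no pair joining $x$ to an unused vertex has been exposed. Given the past, the number of unused neighbours of $x$ is therefore binomial with mean at least $p_0n/6=10d$. By Lemma~\ref{lem:chernoff}, each node fails with probability at most $e^{-d}$. A node is left unplaced only if one of its fewer than $d$ ancestors fails. Hence the expected number of unplaced nodes is at most $nde^{-d}=o(n)$. By Markov's inequality, a.a.s.\ there are at most $n/20$ of them, and then $|L|\ge(2/3-1/20+o(1))n\ge0.6n$.
\end{proof}

\subsection{Dealing with Poor Vertices}\label{sub:poor}

From now on, neighbours and distances refer to $G=\G(n,M)$. Call a vertex \textbf{poor} if it has no neighbour in $L$. (This definition applies to all vertices, including those of $H$, $W$ and $L$.) By~\eqref{eq:sandwich}, Claim~\ref{claim:tree} and Lemma~\ref{lem:far}, a.a.s.\ properties (i)--(iii) hold in $G$ and
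\begin{equation}\label{eq:far}
\text{any two distinct poor vertices are at distance at least } 7.
\end{equation}
We assume that this is the case. The rest of the proof is deterministic.

Call a vertex \textbf{remote} if it is neither a hub nor adjacent to a hub. In particular, remote vertices lie outside $H\cup W\cup L$.

\begin{claim}\label{claim:paths}
For every poor remote vertex $u$ we can choose a path $P_u=uvyz$ in $G$ that avoids $H$ and has $y,z\in L$. These paths are pairwise vertex-disjoint, and their union contains at most one whisker of each hub.
\end{claim}

\begin{proof}
As $G$ is connected, $u$ has a neighbour $v$. We have $v\notin H\cup L$, because $u$ is remote and poor. By~\eqref{eq:far}, $v$ is not poor, so it has a neighbour $y\in L$. By~\eqref{eq:far} again, $y$ is not poor, so it has a neighbour $z\in L$. Since $u,v\notin L$, the four vertices are distinct, and none of them is a hub.

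Now let $u\ne u'$. If $P_u$ and $P_{u'}$ had a common vertex, then $u$ and $u'$ would be at distance at most $6$. Only the second vertex of such a path can be a whisker, so if $P_u$ and $P_{u'}$ contained whiskers of the same hub, then $u$ and $u'$ would be at distance at most $4$. Both possibilities contradict~\eqref{eq:far}.
\end{proof}

\subsection{The Acquisition Protocol}\label{sub:protocol}

We write $w(x)$ for the current weight of $x$.

\begin{observation}\label{obs:path}
Let $x_0x_1\ldots x_k$ be a path with $k\ge1$ and
$$
w(x_0)\le w(x_1)<w(x_2)<\cdots<w(x_k).
$$
Then unit moves can transfer the whole weight of $x_0$ to $x_k$, leaving all other weights as they were.
\end{observation}

\begin{proof}
Move a unit from $x_0$ to $x_1$. When this unit arrives at $x_i$ with $i<k$, the weight there becomes $w(x_i)+1\le w(x_{i+1})$, so the unit can go on. Once it has reached $x_k$, the hypothesis holds again. Repeat until $x_0$ is empty.
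\end{proof}

We gather all the weight at the root $r$ of $T$ in four phases.

\medskip

\noindent\textbf{Phase 1: loading the hubs.} Each hub of depth $i$ takes the units of $d-1-i$ of its whiskers, choosing only whiskers that lie on none of the paths $P_u$. This is possible by Claim~\ref{claim:paths}. The hub now has weight $d-i\ge3$, so the weights increase strictly along $T$ towards $r$.

Consider a path $x_0\ldots x_j$ that avoids $H$, ends at a neighbour of a hub, and satisfies
$$
w(x_0)\le w(x_1)<\cdots<w(x_j)\le2.
$$
(For $j=0$ this means $w(x_0)\le2$.) We can extend it to that hub, continue along $T$ to $r$, and apply Observation~\ref{obs:path}. We call this \textbf{draining} $x_0$ along $x_0\ldots x_j$. It empties $x_0$, adds weight to $r$, and changes nothing else. In particular, all hubs still have weight at least 3, and their weights still increase strictly towards $r$.

\medskip

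\noindent\textbf{Phase 2: remote vertices off the paths.} Let $x$ be a remote vertex that lies on none of the paths $P_u$. Then $x$ is not poor, so it has a neighbour $y\in L$. Both have weight 1, and we drain $x$ along $xy$. As $y$ keeps its weight, we can do this for all such $x$, one after another.

\medskip

\noindent\textbf{Phase 3: the paths.} The paths $P_u=uvyz$ are disjoint, and all of their vertices still have weight 1. On each of them, move the unit on $z$ to $y$, so that $u,v,y$ have weights $1,1,2$. Then drain $u$ along $uvy$, and drain $v$ along $vy$.

\medskip

\noindent\textbf{Phase 4: everything else.} All remote vertices are now empty. Hence every non-empty vertex outside $H$ is adjacent to a hub. Its weight is at most 2, so we can drain it directly. Finally, take the hubs other than $r$ in order of decreasing depth, and empty each of them by applying Observation~\ref{obs:path} to its path to $r$ in $T$.

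\medskip

The whole weight is now on $r$, so $a_u(G)=1$. By~\eqref{eq:order}, also $a_f(G)=1$, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
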